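\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage{mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ind}{{\bf 1}}
\newcommand{\TV}{d_{\rm TV}}
\newcommand{\KL}{{\rm KL}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Equivalence of Record Processes]{Equivalence of Record Processes in the Infinite Occupancy Scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
In the infinite occupancy scheme with frequencies $(p_j)$, an {\it $r$-record} occurs when some box is hit for the $r$th time. We ask when two sequences of frequencies can be told apart from a single infinite trajectory of record times. The two laws are always either equivalent or singular. If the mean number $\Phi_r(t)$ of boxes with exactly $r$ balls satisfies $\int^\infty \dd t/(t\Phi_r(t))<\infty$, we decide between the cases by an explicit integral test. No regularity of the frequencies is assumed. In the equivalent case the schemes can be coupled so that their record counts eventually coincide. The test follows from upper and lower bounds on the Hellinger distance, with constants that depend only on $r$.
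\end{abstract}

\maketitle

\section{Introduction}

In Karlin's occupancy scheme~\cite{Karlin} each ball falls in box $j=1,2,\ldots$ with probability $p_j$, independently of the other balls. This is the basic model of sampling from a population with infinitely many species. The allocation of a large fixed number of balls is well understood; see~\cite{GBarbour, GHP}.

For the evolution of the allocation there are functional Gaussian limits~\cite{CK, DW} and laws of the iterated logarithm~\cite{BIK}. Derbazi, Gnedin and Marynych~\cite{DGM} studied its fine structure through the {\it $r$-records}, the times when a box receives its $r$th ball. They gave conditions under which the $r$-records in a short window are approximately Poisson.

The $1$-records are the discovery times of new species, and their counting process is the species accumulation curve. This curve is used for inference in ecology~\cite{Bunge, Zito}, linguistics~\cite{CKtest} and software reliability~\cite{Miller}, so one would like to know what it reveals about the population. By a theorem of Nacu~\cite{Nacu}, recalled in~\cite{DGM}, its {\it law} determines the ranked frequencies. An observer, however, has only one trajectory, and can separate two populations with certainty only if the two laws are mutually singular.

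In this paper we determine when this happens. Let the balls arrive at unit Poisson rate. Denote by $\Phi_r(t)$ and $\Lambda_r(t)$ the mean numbers of boxes that hold exactly $r$ and at least $r$ balls at time $t$, and mark a second scheme with a tilde. For arbitrary frequencies the laws of the two $r$-record processes are equivalent or singular. Under the growth condition
\begin{equation}\label{growth}
\int_1^\infty\frac{\dd t}{t\,\Phi_r(t)}<\infty
\end{equation}
we prove that they are equivalent if and only if
\begin{equation}\label{test}
\int_1^\infty\frac{\big(\Lambda_{r+1}(t)-\wt\Lambda_{r+1}(t)\big)^2}{\Phi_r(t)+\wt\Phi_r(t)}\,\frac{\dd t}{t}<\infty .
\end{equation}
The same test applies in discrete time, jointly for the records of types $1,\ldots,r$. It is also necessary and sufficient for a coupling in which the two accumulation curves agree from some ball onwards. Under \eqref{growth} and \eqref{test}, therefore, every almost sure limit theorem for one curve holds for the other.

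Condition \eqref{growth} requires slightly more than logarithmic growth and allows arbitrary oscillation. It covers Karlin's regular variation with index $0<\alpha\leq 1$, and it fails exactly when the records can detect the splitting of a single box. Without \eqref{growth} the test remains necessary for equivalence. We show by example that it need not then be sufficient, and we leave the classification in that range open.

If each record time carried the label of its box, Kakutani's theorem~\cite{Kakutani} would give the criterion $\sum_j\log^2(p_j/\wt p_j)<\infty$. Erasing the labels turns the product likelihood into a permanent and makes the equivalence classes much larger. For finitely many unlabelled independent points, Han and Niles-Weed~\cite{HNW} bounded the distance to an i.i.d.\ sample and the effect of changing one component, in terms of a capacity and a diameter of the family of laws. Both quantities are infinite here. Peres and Sly~\cite{PS} studied the related question of detecting a deleted point in a perturbed lattice. We know of no earlier criterion for the equivalence of record processes.

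Our method is to run time backwards, which removes the frequencies from the dynamics. Sections~\ref{setup} and~\ref{moments} prepare this. In Section~\ref{linear} we show that the backward rate of records, given all later records, is nearly linear in them. This reduces the comparison of two laws to a comparison of means and covariances, carried out in Section~\ref{comparison}. Section~\ref{depoisson} treats discrete time, and the last section gives consequences and examples.

\section{Poissonised setup}\label{setup}

Let $p_j>0$ and $\sum_{j\geq1}p_j=1$. The arrivals to the boxes form independent Poisson processes $P_j$ of rates $p_j$, with sum $P$. Let $\beta_{jr}$ be the $r$th arrival time of $P_j$. The process of $r$-records is $B_r:=\sum_j\delta_{\beta_{jr}}$, and we write $B_r(t)$ for $B_r([0,t])$. The number of $r$-tons, that is of boxes with exactly $r$ balls, is $K_r(t)=B_r(t)-B_{r+1}(t)$.

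We fix $r\geq1$ and put
$$
m(\dd t):=\frac{r\,\dd t}{t},\qquad \varphi_j(t):=e^{-p_jt}\frac{(p_jt)^r}{r!}.
$$
Then $\Phi_r=\sum_j\varphi_j$, the time $\beta_{jr}$ has density $\varphi_j$ with respect to $m$, and $\Lambda_r(t)=\int_0^t\Phi_r\,\dd m$. We shall often use the inequality
\begin{equation}\label{mono}
\Phi_r(s)\leq (s/t)^r\,\Phi_r(t),\qquad s\geq t.
\end{equation}
The letters $c,C$ denote positive constants that depend only on $r$ and may change from line to line.

We write $\TV$ for the total variation distance, $H^2(\mu,\mu')=\int(\sqrt{\dd\mu}-\sqrt{\dd\mu'})^2$ for the squared Hellinger distance and $\KL$ for the relative entropy. All three are jointly convex, and by Section 2.4 in~\cite{Tsybakov}
\begin{equation}\label{distances}
\tfrac12H^2\leq\TV\leq H,\qquad H^2\leq\KL,\qquad \TV\leq1-\tfrac12e^{-\KL}.
\end{equation}

Let $\cG_t:=\sigma(B_r(s),\,s\geq t)$ and let $\cL_t$ be the law of $(B_r(s),\,s\geq t)$. Thus $\cL_0$ is the law of the whole record process.

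\begin{prop}\label{dichotomy}
Either $\cL_0$ and $\wt\cL_0$ are equivalent and $\TV(\cL_t,\wt\cL_t)\to0$ as $t\to\infty$, or $\cL_t$ and $\wt\cL_t$ are singular for every $t\geq0$.
\end{prop}

\begin{proof}
We work on the space of trajectories. Moving finitely many points does not change $B_r(s)$ for large $s$. By Kolmogorov's zero-one law, $\bigcap_t\cG_t$ is therefore trivial under both laws. If the laws differ on this sigma-algebra, the second alternative holds. If they agree on it, then reverse martingale convergence for their densities with respect to $(\cL_0+\wt\cL_0)/2$ gives $\TV(\cL_t,\wt\cL_t)\to0$.

Given $\cG_t$, the $B_r(t)$ points in $(0,t]$ have a strictly positive joint density under either law. So for any event $A$, the event $A_t\in\cG_t$ that $A$ has positive conditional probability has a version common to both laws. If $\wt\cL_0(A)=0$, then $\wt\cL_0(A_t)=0$ and
$$
\cL_0(A)\leq\cL_0(A_t)\leq\TV(\cL_t,\wt\cL_t)\to0 .
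$$
Equivalence follows by symmetry.
\end{proof}

Let $\mathcal A:=\sigma(\beta_{j,r+1},\,j\geq1)$ and $\cF_t:=\mathcal A\vee\sigma(\beta_{jr}\vee t,\,j\geq1)$. Given $\mathcal A$, the times $\beta_{jr}$ are independent and
$$
\Prob[\beta_{jr}\leq s\,|\,\mathcal A]=(s/\beta_{j,r+1})^r,\qquad s\leq\beta_{j,r+1}.
$$
Hence, as time runs backwards, each $r$-ton loses a ball at unit rate on the clock $m$, whatever its frequency. This is an infinite-server queue; compare~\cite{GS} for the Ewens model. From now on martingales and rates refer to reversed time and to this clock, except in Section~\ref{depoisson}. The measures
$$
M_j(\dd s):=\delta_{\beta_{jr}}(\dd s)-\ind\{P_j(s)=r\}\,m(\dd s)
$$
define orthogonal $(\cF_s)$-martingales. For deterministic $\psi$, the integral $\int\psi\,\dd M_j$ has conditional mean zero given $\mathcal A$ and variance $\int\psi^2\varphi_j\,\dd m$.

The rate of $B_r$ in the filtration $(\cF_t)$ is $K_r(t)$. By the innovation theorem (Chapter II in~\cite{Bremaud}), its rate in its own filtration is
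$$
\widehat K(t):=\E[K_r(t)\,|\,\cG_t].
$$

\section{The mean and the covariance}\label{moments}

To compare two schemes we put
$$
W:=\Phi_r+\wt\Phi_r,\qquad D:=\Phi_r-\wt\Phi_r,\qquad \Delta:=\Lambda_{r+1}-\wt\Lambda_{r+1}
$$
and
$$
I(t):=\int_t^\infty\frac{\Delta^2}{W}\,\dd m,\qquad J(t):=\int_t^\infty\frac{\dd m}{W},\qquad \cE(t):=I(t)+J(t).
$$
Condition \eqref{test} says that $I(1)<\infty$, and \eqref{growth} implies $J(1)<\infty$. Note that $W$ also satisfies \eqref{mono}. We shall need the local quantity
$$
\varepsilon(t):=\int_t^{2t}\frac{1+D^2}{W}\,\dd m .
$$

\begin{lemma}\label{means}
For every $t_0>0$,
$$
\int_{t_0}^\infty\frac{D^2}{W}\,\dd m\leq9I(t_0),\qquad \int_{t_0}^\infty\varepsilon\,\dd m\leq C\cE(t_0).
$$
There is $c_0\in(0,1)$, depending only on $r$, such that $\cE(t_0)\leq c_0$ implies
$$
\frac1{\Phi_r(t)}+\frac1{\wt\Phi_r(t)}\leq C\varepsilon(t)\leq1,\qquad t\geq t_0 .
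$$
\end{lemma}

\begin{proof}
We have $(\Lambda_r(t)/t^r)'=-r\Lambda_{r+1}(t)/t^{r+1}$ and $\Lambda_r(t)=o(t)$. Hence
\begin{equation}\label{hardy}
\Lambda_r(t)-\wt\Lambda_r(t)=\int_t^\infty(t/s)^r\Delta(s)\,m(\dd s),
\end{equation}
and \eqref{mono} gives
$$
\frac{|\Lambda_r(t)-\wt\Lambda_r(t)|}{\sqrt{W(t)}}\leq\int_t^\infty(t/s)^{r/2}\frac{|\Delta(s)|}{\sqrt{W(s)}}\,m(\dd s).
$$
By Young's inequality the left side has norm at most $2\sqrt{I(t_0)}$ in $L^2((t_0,\infty),m)$. Since $D=\Lambda_r-\wt\Lambda_r-\Delta$, the first bound follows. The second is then a consequence of Fubini's theorem.

Let $t\geq t_0$, so that $\varepsilon(t)\leq9\cE(t_0)$. Choose $s\in[t,2t]$ with $1+D(s)^2\leq2\varepsilon(t)W(s)$. If $\varepsilon(t)\leq1/2$, then $|D(s)|\leq W(s)/2$. So $\Phi_r(s)$ and $\wt\Phi_r(s)$ are both at least $W(s)/4\geq1/(8\varepsilon(t))$. Now apply \eqref{mono} and take $c_0$ small.
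\end{proof}

We turn to the covariance of $B_{r+1}$. Define
$$
b_j(s):=\ind\{\beta_{j,r+1}\leq s\}-\Prob[\beta_{j,r+1}\leq s],\qquad V_j(s,t):=\E[b_j(s)b_j(t)],
$$
and let $V:=\sum_jV_j$ and $\rho(s,t):=\min(s/t,\,t/s)$.

\begin{lemma}\label{kernel}
For all $s,t>0$,
$$
0\leq V_j(s,t)\leq C\rho(s,t)\sqrt{\varphi_j(s)\varphi_j(t)},\qquad V(s,t)\leq C\rho(s,t)\sqrt{\Phi_r(s)\Phi_r(t)} .
$$
\end{lemma}

\begin{proof}
Let $x=p_js\leq y=p_jt$. Then
$$
V_j(s,t)=\Prob[P_j(s)>r]\,\Prob[P_j(t)\leq r]\leq(1\wedge x)^{r+1}(1+y)^re^{-y}.
$$
Divide by $(xy)^{r/2}e^{-(x+y)/2}$. For $x\leq1$ the ratio is at most $C(x/y)^{1+r/2}\,y(1+y)^re^{-y/2}$. For $x>1$ it is at most $2^r(y/x)^{r/2}e^{-(y/x-1)/2}$. Both are bounded by $Cx/y$. The bound for $V$ follows by the Cauchy--Schwarz inequality.
\end{proof}

The covariance can be written in terms of derivatives of the mean, so close means force close covariances. The next lemma makes this precise and is proved in the Appendix.

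\begin{lemma}\label{covariances}
Let $U:=V-\wt V$. If $\cE(t_0)\leq c_0$, then
$$
\int_{t_0}^\infty\!\!\int_{t_0}^\infty\frac{U(s,t)^2}{W(s)W(t)}\,m(\dd s)\,m(\dd t)\leq C\cE(t_0).
$$
\end{lemma}

The centred measure $\xi_j(\dd s):=M_j(\dd s)-b_j(s)\,m(\dd s)$ is a function of $\beta_{jr}$ alone, since
$$
\xi_j(\dd s)=\delta_{\beta_{jr}}(\dd s)-\big(\ind\{\beta_{jr}\leq s\}-\Prob[\beta_{j,r+1}\leq s]\big)\,m(\dd s).
$$
Summing over the boxes gives an observable measure,
$$
\xi(\dd s):=\sum_j\xi_j(\dd s)=B_r(\dd s)-\big(B_r(s)-\Lambda_{r+1}(s)\big)\,m(\dd s).
$$
By Lemma~\ref{kernel} and Young's inequality,
\begin{equation}\label{variance}
\begin{split}
\E\Big(\int\psi\,\dd\xi\Big)^2&=\int\psi^2\Phi_r\,\dd m+\iint\psi(s)\psi(u)V(s,u)\,m(\dd s)\,m(\dd u)\\
&\leq C\int\psi^2\Phi_r\,\dd m .
\end{split}
\end{equation}
Thus $\int\psi\,\dd\xi=\sum_j\int\psi\,\dd\xi_j$ is defined in mean square whenever the right side is finite. It is $\cG_t$-measurable if $\psi$ vanishes on $(0,t]$.

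\section{Linear approximation to the rate of records}\label{linear}

This section concerns a single scheme with arbitrary frequencies. Since $K_r(t)=B_r(t)-B_{r+1}(t)$, finding $\widehat K(t)$ amounts to predicting $B_{r+1}(t)$ from $\cG_t$. The normal equation for the best predictor of the form $\Lambda_{r+1}(t)-\int_t^\infty g_t\,\dd\xi$ is
\begin{equation}\label{normal}
\Phi_r(s)g_t(s)+\int_t^\infty V(s,u)g_t(u)\,m(\dd u)=V(s,t),\qquad s\geq t.
\end{equation}

\begin{lemma}\label{decay}
Equation \eqref{normal} has a unique solution with $\int_t^\infty g_t^2\Phi_r\,\dd m<\infty$. There is $\gamma\in(0,1/2]$, depending only on $r$, such that
$$
|g_t(s)|\leq C\,(t/s)^\gamma\sqrt{\Phi_r(t)/\Phi_r(s)},\qquad s\geq t.
$$
\end{lemma}

\begin{proof}
The kernel $V^*(s,u):=V(s,u)/\sqrt{\Phi_r(s)\Phi_r(u)}$ defines a bounded nonnegative definite operator on $L^2((t,\infty),m)$. For $h(s):=g_t(s)\sqrt{\Phi_r(s)/\Phi_r(t)}$ the equation reads $h+V^*h=V^*(\cdot,t)$, so it has a unique solution. The expansion $(1+V^*)^{-1}=\sum_{n\geq0}(C-V^*)^n/(1+C)^{n+1}$ shows that the solution is jointly measurable in $(t,s)$.

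For the decay we use the conjugation argument of Combes and Thomas~\cite{CT}. Let $w(s):=\min(s/t,n)^\gamma$ with $n\geq1$. Since $|w(s)/w(u)-1|\leq\rho(s,u)^{-\gamma}-1$, the operator $wV^*w^{-1}-V^*$ has norm at most
$$
C\int_0^\infty\rho(1,u)\big(\rho(1,u)^{-\gamma}-1\big)\,m(\dd u).
$$
This is at most $1/2$ for small $\gamma$. Taking the inner product of
$$
(1+wV^*w^{-1})(wh)=wV^*(\cdot,t)
$$
with $wh$, we get $\|wh\|\leq2\|wV^*(\cdot,t)\|\leq C$. The equation then yields the pointwise bound
$$
w(s)|h(s)|\leq C+C\int_t^\infty\rho(s,u)^{1-\gamma}w(u)|h(u)|\,m(\dd u)\leq C .
$$
Let $n\to\infty$.
\end{proof}

The next lemma measures the effect of erasing the labels. If the coefficients of a sum over the boxes cancel on average at each time, then the records carry little information about the sum.

\begin{lemma}\label{cancel}
Let $y_j$ be deterministic functions with $\sum_j\int y_j^2\varphi_j\,\dd m<\infty$ and $\sum_jy_j\varphi_j=0$ almost everywhere. Then $Y:=\sum_j\int y_j\,\dd M_j$ satisfies
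$$
\E\big(\E[Y\,|\,B_r]\big)^2\leq6\int\frac{\sum_jy_j^2\varphi_j}{\Phi_r}\,\dd m .
$$
\end{lemma}

\begin{proof}
By approximation in mean square we may assume that all $y_j$ vanish outside some interval $[t,T]$. Consider the filtration $\cF_T\vee\cG_s$, $0\leq s\leq T$. The process $K_r=B_r-B_{r+1}$ is adapted to it, so $M:=\sum_jM_j$ is a martingale both in this filtration and in $(\cF_s)$. The smaller filtration is generated by an initial sigma-algebra and one counting process. By the martingale representation theorem (Chapter III in~\cite{Bremaud}, or~\cite{Jacod}), the variable $F:=\E[Y\,|\,B_r]$ can be written as
$$
F=\E[F\,|\,\cF_T]+\int_0^T\psi\,\dd M,\qquad \E\int_0^T\psi^2K_r\,\dd m\leq\E F^2,
$$
with $\psi$ predictable.

Put $\eta_j(s):=\ind\{P_j(s)=r\}$ and $S:=\sum_jy_j\eta_j$. Since $\E[Y\,|\,\cF_T]=0$, computing the covariation in $(\cF_s)$ gives
$$
\E F^2=\E[FY]=\E\int_0^T\psi S\,\dd m.
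$$
By the Cauchy--Schwarz inequality, $\E F^2\leq\int\E[S^2/K_r]\,\dd m$, where $0/0=0$.

Fix the time and let $\sigma^2:=\sum_jy_j^2\varphi_j$. By assumption $\E S=0$, so $\E S^2\leq\sigma^2$. The event $\{K_r\geq\Phi_r/2\}$ therefore contributes at most $2\sigma^2/\Phi_r$ to $\E[S^2/K_r]$. On its complement we use $S^2/K_r\leq\sum_jy_j^2\eta_j$. The complement is a decreasing event in the independent indicators $\eta_j$, so by Chebyshev's inequality
$$
\E[\eta_j;\,K_r<\Phi_r/2]\leq\varphi_j\,\Prob[K_r<\Phi_r/2]\leq4\varphi_j/\Phi_r .
$$
Hence it contributes at most $4\sigma^2/\Phi_r$.
\end{proof}

\begin{prop}\label{filter}
For arbitrary frequencies and every $t>0$,
$$
\E\Big(\widehat K(t)-B_r(t)+\Lambda_{r+1}(t)-\int_t^\infty g_t\,\dd\xi\Big)^2\leq C\int_t^\infty\Big(\frac ts\Big)^{2\gamma}\frac{\Phi_r(t)}{\Phi_r(s)}\,m(\dd s).
$$
\end{prop}

\begin{proof}
Write $g=g_t$, $R_j:=b_j(t)+\int_t^\infty g\,\dd\xi_j$ and $R:=\sum_jR_j$. The variable squared on the left is $-\E[R\,|\,\cG_t]$. We shall replace $R$ by a sum to which Lemma~\ref{cancel} applies. For $s>t$ put
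$$
a_j(s):=V_j(s,t)-\int_t^\infty V_j(s,u)g(u)\,m(\dd u),\qquad y_j(s):=g(s)-\frac{a_j(s)}{\varphi_j(s)},
$$
and let $y_j=0$ on $(0,t]$. Equation \eqref{normal} says that $\sum_jy_j\varphi_j=0$. Thus $g$ is the mean of the numbers $a_j/\varphi_j$ with weights $\varphi_j$, and $\sum_jy_j^2\varphi_j\leq\sum_ja_j^2/\varphi_j$. By Lemma~\ref{kernel}, Minkowski's inequality and Lemma~\ref{decay},
\begin{equation}\label{ybound}
\begin{split}
\Big(\sum_jy_j(s)^2\varphi_j(s)\Big)^{1/2}&\leq C\rho(s,t)\sqrt{\Phi_r(t)}+C\int_t^\infty\rho(s,\cdot)\sqrt{\Phi_r}\,|g|\,\dd m\\
&\leq C(t/s)^\gamma\sqrt{\Phi_r(t)} .
\end{split}
\end{equation}

Let $Y_j:=\int y_j\,\dd M_j$ and $Y:=\sum_jY_j$. For any bounded $\psi$ that vanishes on $(0,t]$,
$$
\E\Big[R_j\int\psi\,\dd\xi_j\Big]=\int\psi\,(g\varphi_j-a_j)\,\dd m=\E\Big[Y_j\int\psi\,\dd\xi_j\Big].
$$
Take $\psi(s)=-(u/s)^r\ind\{s>u\}$ with $u\geq t$. Then $\psi(x)-\int_x^\infty\psi\,\dd m=\ind\{x\leq u\}$, so
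$$
\int\psi\,\dd\xi_j=\ind\{\beta_{jr}\leq u\}-\Prob[\beta_{jr}\leq u].
$$
The centred variable $R_j-Y_j$ is orthogonal to all these indicators. Hence $\E[R_j-Y_j\,|\,\beta_{jr}\vee t]=0$. The boxes are independent and $\cG_t\subset\sigma(\beta_{jr}\vee t,\,j\geq1)$, so $\E[R\,|\,\cG_t]=\E[Y\,|\,\cG_t]$. Lemma~\ref{cancel} and \eqref{ybound} complete the proof.
\end{proof}

If $\Phi_r$ is regularly varying with a nonnegative index, the bound is $O(1)$. The linear formula then misses the exact conditional expectation by a bounded number of boxes in mean square.

\section{Comparison of two record processes}\label{comparison}

\begin{theorem}\label{T1}
For arbitrary frequencies $(p_j)$ and $(\wt p_j)$ and every $t_0>0$,
$$
c\min\{1,I(t_0)\}\leq H^2(\cL_{t_0},\wt\cL_{t_0})\leq C\big(I(t_0)+J(t_0)\big),
$$
where $c$ and $C$ depend only on $r$.
\end{theorem}

The proof uses two more lemmas. The first provides one linear predictor that serves both schemes. Let $G_t$ be the solution of \eqref{normal} with $W$ in place of $\Phi_r$ and $V+\wt V$ in place of $V$. Lemmas~\ref{kernel} and~\ref{decay} apply to the pooled collection of boxes, so
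\begin{equation}\label{Gbound}
|G_t(s)|\leq C(t/s)^\gamma\sqrt{W(t)/W(s)},\qquad s\geq t .
\end{equation}

\begin{lemma}\label{common}
If $\cE(t_0)\leq c_0$, then
$$
\int_{t_0}^\infty\frac{m(\dd t)}{W(t)}\int_t^\infty(g_t-G_t)^2\,W\,\dd m\leq C\cE(t_0).
$$
\end{lemma}

\begin{proof}
On $[t_0,\infty)$ we have $\Phi_r\geq1$. At each point either $\Phi_r\geq W/4$ or $|D|\geq W/2$, so $W/\Phi_r\leq4+4D^2/W$. By Lemmas~\ref{decay} and~\ref{means},
\begin{equation}\label{weighted}
\int_t^\infty(u/t)^\gamma g_t(u)^2W(u)\,m(\dd u)\leq CW(t),\qquad t\geq t_0.
\end{equation}
Subtracting the two normal equations, we find that $e:=g_t-G_t$ satisfies
$$
W(s)e(s)+\int_t^\infty(V+\wt V)(s,u)\,e(u)\,m(\dd u)=f(s),
$$
where
$$
f(s):=U(s,t)-D(s)g_t(s)-\int_t^\infty U(s,u)g_t(u)\,m(\dd u).
$$
The kernel $V+\wt V$ is nonnegative definite, hence $\int_t^\infty e^2W\,\dd m\leq\int_t^\infty f^2/W\,\dd m$. For the second term of $f$ we use Lemma~\ref{decay} and $\Phi_r\geq1$. For the third we use the Cauchy--Schwarz inequality and \eqref{weighted}. This gives
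$$
\frac{f(s)^2}{W(t)}\leq C\bigg(\frac{U(s,t)^2}{W(t)}+\Big(\frac ts\Big)^{2\gamma}D(s)^2+\int_t^\infty\Big(\frac tu\Big)^\gamma\frac{U(s,u)^2}{W(u)}\,m(\dd u)\bigg).
$$
Divide by $W(s)$, integrate over $t_0\leq t\leq s$, and apply Lemmas~\ref{means} and~\ref{covariances}.
\end{proof}

The second lemma lets us start the two backward processes from the same value with probability bounded away from zero.

\begin{lemma}\label{level}
If $\cE(t_0)<\infty$, then $\TV(B_r(T),\wt B_r(T))\leq1-c$ for all large $T$.
\end{lemma}

\begin{proof}
Let $w:=\int_T^{2T}W\,\dd m$. Since $wJ(T)\geq(r\log2)^2$, we have $w\to\infty$. By Lemma~\ref{means}, $\int_T^{2T}|D|\,\dd m\leq3\sqrt{wI(T)}=o(w)$, so $\int_T^{2T}\Phi_r\,\dd m\sim w/2$.

If $F$ is the Gamma$(r)$ distribution function, then $F(x)(1-F(x))$ and $F(2x)-F(x)$ are comparable uniformly in $x>0$. Summing over $x=p_jT$ gives $cw\leq{\rm Var}[B_r(T)]\leq Cw$ for large $T$, and likewise for $\wt B_r(T)$. By \eqref{hardy} and \eqref{mono},
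$$
\big(\Lambda_r(T)-\wt\Lambda_r(T)\big)^2\leq I(T)\int_T^\infty(T/s)^{2r}W(s)\,m(\dd s)\leq2wI(T)=o(w).
$$
For a sum of independent indicators with variance $\sigma^2$, the point probabilities differ from the matching normal density by $O(\sigma^{-2})$, with an absolute constant; see~\cite{Pitman}. So both laws give mass at least $c/\sqrt w$ to each integer within distance $\sqrt w$ of $\Lambda_r(T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
For the lower bound fix $T>t_0$, put $i:=\int_{t_0}^T\Delta^2/W\,\dd m$ and consider the statistic
$$
F:=\int_{(t_0,T]}\frac{\Delta(s)}{W(s)}\big\{B_r(\dd s)-B_r(s)\,m(\dd s)\big\}.
$$
Its means under the two laws differ by $i$. By \eqref{variance} its two variances add up to at most $Ci$. If $a$ is the midpoint of the means, the Cauchy--Schwarz inequality gives
$$
i^2\leq2H^2(\cL_{t_0},\wt\cL_{t_0})\int(F-a)^2\,\dd(\cL_{t_0}+\wt\cL_{t_0})\leq H^2(\cL_{t_0},\wt\cL_{t_0})\,(Ci+i^2).
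$$
Letting $T\to\infty$ proves the lower bound.

Since $H^2\leq2$, for the upper bound we may assume that $\cE(t_0)$ is smaller than any given constant depending on $r$. In particular we assume $\cE(t_0)\leq c_0$. Let $\cL^T$ be the law of $(B_r(t),\,t_0\leq t\leq T)$.

\vspace{2mm}
\noindent
{\bf Step 1:} Approximation by a process with linear rate.

\vspace{2mm}
Suppose that two counting processes start from the same value and have rates $\kappa$ and $\kappa'>0$, given as functionals of the trajectory. The likelihood ratio formula~\cite{Jacod} yields
\begin{equation}\label{entropy}
\KL\leq\E\int\Big(\kappa\log\frac\kappa{\kappa'}-\kappa+\kappa'\Big)\dd m\leq\E\int\frac{(\kappa-\kappa')^2}{\kappa'}\,\dd m,
\end{equation}
where the expectation is taken under the first law.

For an integer $k$ and a function $\zeta$ on $[t_0,T]$, let $Q_{k,\zeta}$ be the law of the following integer-valued process $X$. It starts from $X(T)=k$, and as $t$ decreases it makes unit downward steps at rate $\kappa(t)$. Here $\kappa(t)$ is the point of the interval $[W(t)/4,\,W(t)]$ nearest to
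$$
A(t):=X(t)+\int_{(t,T]}G_t(s)\big\{X(\dd s)-X(s)\,m(\dd s)\big\}+\zeta(t).
$$
The rate is bounded, so the process is well defined. Writing $\|\zeta\|^2:=\int_{t_0}^T\zeta^2/W\,\dd m$, we get from \eqref{entropy}
\begin{equation}\label{input}
\KL(Q_{k,\zeta}\,\|\,Q_{k,\zeta'})\leq4\|\zeta-\zeta'\|^2 .
\end{equation}

Now take the $\cG_T$-measurable random function
$$
\zeta(t):=-\Lambda_{r+1}(t)+\int_t^TG_t\Lambda_{r+1}\,\dd m+\int_T^\infty G_t\,\dd\xi
$$
and form the mixture $Q:=\E[Q_{B_r(T),\zeta}]$. Along the trajectory $X=B_r$,
$$
A(t)=B_r(t)-\Lambda_{r+1}(t)+\int_t^\infty G_t\,\dd\xi .
$$
Proposition~\ref{filter}, \eqref{variance}, Lemma~\ref{common} and Lemma~\ref{means} give
$$
\E\|\widehat K-A\|^2\leq C\int_{t_0}^\infty\frac{\dd m}{\Phi_r}+C\cE(t_0)\leq C\cE(t_0).
$$

It remains to account for the truncation. The distance from $K_r$ to $[W/4,W]$ is at most
$$
|D|/2+\big(|K_r-\Phi_r|-W/4\big)_+\leq|D|/2+(K_r-\Phi_r)^2/W .
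$$
Since $\E(K_r-\Phi_r)^4\leq\Phi_r+3\Phi_r^2\leq4W^2$, this distance has mean square at most $C(1+D^2)$. By Jensen's inequality the same holds for the distance from $\widehat K$ to the interval. Projection onto an interval is a contraction, so $\E\|\widehat K-\kappa\|^2\leq C\cE(t_0)$.

We apply \eqref{entropy} conditionally on $\cG_T$, and then use convexity and \eqref{distances}. The argument applies equally to the second scheme, with the same family $Q_{k,\zeta}$. Thus
\begin{equation}\label{approx}
H^2(\cL^T,Q)+H^2(\wt\cL^T,\wt Q)\leq C\cE(t_0).
\end{equation}

\vspace{2mm}
\noindent
{\bf Step 2:} The laws are not singular.

\vspace{2mm}
Similar backward rates do not suffice, because the processes might enter from $t=\infty$ in different ways. We rule this out as follows. In any coupling,
\begin{equation}\label{zeta}
\zeta(t)-\wt\zeta(t)=-\Delta(t)+\int_t^TG_t\Delta\,\dd m+\int_T^\infty G_t\,\dd\xi-\int_T^\infty G_t\,\dd\wt\xi .
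\end{equation}
Let $z(t):=|\Delta(t)|+\int_t^\infty|G_t\Delta|\,\dd m$. By \eqref{Gbound} and Young's inequality, $\|z\|^2\leq CI(t_0)$. By \eqref{variance} and \eqref{Gbound}, each of the last two integrals in \eqref{zeta} has mean square at most $CW(t)(t/T)^{2\gamma}$. Hence $\E\|\zeta-\wt\zeta\|^2\leq C$, uniformly in $T$ and in the coupling.

For large $T$, Lemma~\ref{level} provides a coupling with $\Prob[B_r(T)=\wt B_r(T)]\geq c$. By Markov's inequality, with probability at least $c/2$ we have both $B_r(T)=\wt B_r(T)$ and $\|\zeta-\wt\zeta\|^2\leq2C/c$. From \eqref{input}, \eqref{distances} and convexity we obtain $\TV(Q,\wt Q)\leq1-c_1$, where $c_1>0$ depends only on $r$. If $\cE(t_0)$ is small enough, \eqref{approx} now gives
$$
\TV(\cL^T,\wt\cL^T)\leq1-c_1+C\sqrt{\cE(t_0)}\leq1-c_1/2 .
$$
Letting $T\to\infty$ shows that $\cL_{t_0}$ and $\wt\cL_{t_0}$ are not singular.

\vspace{2mm}
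\noindent
{\bf Step 3:} Improving the coupling.

\vspace{2mm}
By Step 2 and Proposition~\ref{dichotomy}, the two trajectories can be coupled to coincide on $[T,\infty)$ with probability $1-o(1)$ as $T\to\infty$. On this event $\xi(\dd s)-\wt\xi(\dd s)=\Delta(s)\,m(\dd s)$ for $s>T$, so \eqref{zeta} gives $|\zeta-\wt\zeta|\leq z$ almost everywhere. By \eqref{input} and convexity,
$$
H^2(Q,\wt Q)\leq4\|z\|^2+o(1)\leq CI(t_0)+o(1).
$$
Combine this with \eqref{approx} by the triangle inequality and let $T\to\infty$.
\end{proof}

\begin{theorem}\label{T2}
If \eqref{test} fails, the laws of $B_r$ and $\wt B_r$ are singular. If \eqref{growth} and \eqref{test} hold, they are equivalent.
\end{theorem}

\begin{proof}
By Theorem~\ref{T1}, as $t\to\infty$ the distance $H(\cL_t,\wt\cL_t)$ stays bounded away from zero in the first case and tends to zero in the second. Apply Proposition~\ref{dichotomy}.
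\end{proof}

\section{The discrete-time model: de-Poissonisation}\label{depoisson}

Let $\cB_r(n)$ be the number of boxes that receive at least $r$ of the first $n$ balls. In particular $\cB_1(n)$ is the number of occupied boxes. An observer of $\cB_r$ also knows how many balls fall between consecutive records. We show that this does not change the equivalence classes.

\begin{theorem}\label{T3}
For arbitrary frequencies the following are equivalent:
\begin{itemize}
\item[\rm(i)] $B_r$ and $\wt B_r$ have equivalent laws;
\item[\rm(ii)] $(\cB_1,\ldots,\cB_r)$ and $(\wt\cB_1,\ldots,\wt\cB_r)$ have equivalent laws;
\item[\rm(iii)] the schemes can be coupled so that, almost surely, $\cB_s(n)=\wt\cB_s(n)$ for all $s\leq r$ and all sufficiently large $n$.
\end{itemize}
If these fail, the laws of $\cB_r$ and $\wt\cB_r$ are singular. Under \eqref{growth}, each of {\rm(i)--(iii)} holds if and only if \eqref{test} does.
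\end{theorem}

\begin{proof}
We have $B_r(t)=\cB_r(P(t))$, where the unit Poisson process $P$ is independent of the discrete scheme. If (i) fails, the laws of $B_r$ and $\wt B_r$ are singular, hence so are those of $\cB_r$ and $\wt\cB_r$. If (iii) holds, using the same $P$ for both schemes gives $\TV(\cL_t,\wt\cL_t)\to0$, and (i) follows from Proposition~\ref{dichotomy}.

Assume (ii). The tail sigma-algebra of the sequence $(\cB_1(n),\ldots,\cB_r(n))$ is trivial by the Hewitt--Savage law, so the two equivalent laws agree on it. By Goldstein's theorem~\cite{Goldstein}, two sequences whose laws agree on the tail sigma-algebra can be coupled to coincide eventually. This is (iii).

Finally assume (i). Given $\beta_{jr}$, the earlier arrivals to box $j$ are uniform order statistics on $[0,\beta_{jr}]$. So $(B_1,\ldots,B_r)$ arises from $B_r$ by a randomisation that does not involve the frequencies, and its two laws are equivalent. In particular this holds for each $B_s$ with $s\leq r$. Theorem~\ref{T2} and Lemma~\ref{means}, with $s$ in place of $r$, give
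\begin{equation}\label{lower}
\int_1^\infty\frac{(\Phi_s(t)-\wt\Phi_s(t))^2}{t^2}\,\dd t\leq2\int_1^\infty\frac{(\Phi_s(t)-\wt\Phi_s(t))^2}{\Phi_s(t)+\wt\Phi_s(t)}\,\frac{\dd t}t<\infty,
\end{equation}
where we used $\Phi_s(t),\wt\Phi_s(t)\leq t$.

Let $\mu(t):=\sum_jp_j\ind\{\beta_{jr}>t\}$. Then
$$
\E\mu(t)=\sum_{s=1}^r\frac{s\Phi_s(t)}t,\qquad\int_0^\infty{\rm Var}[\mu(t)]\,\dd t\leq\sum_jp_j^2\,\E\beta_{jr}=r .
$$
Together with \eqref{lower}, this shows that both $\mu-\E\mu$ and $\wt\mu-\E\mu$ are almost surely in $L^2(\dd t)$.

Given all $\beta_{js}$ with $s\leq r$, the remaining arrivals $N:=P-B_1-\cdots-B_r$ form a Poisson process with intensity $1-\mu(t)$ in ordinary time. This intensity vanishes before the first $r$-record $\tau$ and is bounded away from zero afterwards. Two Poisson processes have equivalent laws if their intensities are positive on the same set and the difference of the square roots is in $L^2$; see~\cite{Takahashi}. In both schemes, therefore, the conditional law of $N$ is equivalent to the Poisson law with intensity $(1-\E\mu(t))\ind\{t>\tau\}$. It follows that the two laws of $(B_1,\ldots,B_r,N)$ are equivalent. The order of the points of these processes determines $(\cB_1,\ldots,\cB_r)$, which proves (ii).

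The last assertion follows from Theorem~\ref{T2}.
\end{proof}

\section{Regularity and growth}

Let $\nu:=\sum_j\delta_{p_j}$, and let $Z_{r+1}$ be a Gamma$(r+1)$ variable with distribution function $F$. Then
\begin{equation}\label{counting}
\Lambda_{r+1}(t)=\int F(tx)\,\nu(\dd x)=\E\,\nu[Z_{r+1}/t,\infty).
\end{equation}
A bounded change of $x\mapsto\nu[x,\infty)$ produces a bounded change of $\Lambda_{r+1}$, which under \eqref{growth} does not affect the test. So in the examples we may normalise the frequencies by adding or removing finitely many boxes.

\subsection{Regular variation}

If $\nu[1/t,\infty)$ is regularly varying with index $0<\alpha\leq1$, then so is each $\Phi_r$; see~\cite{GHP}. In that case $\Phi_r/\Lambda_r\to\alpha/r$. The next result then shows that two record processes are equivalent exactly when the Poisson processes with the same intensities are. It is a global counterpart of the local approximation in~\cite{DGM}.

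\begin{prop}
Suppose that $\liminf_{t\to\infty}\Phi_r(t)/\Lambda_r(t)>0$, and let $(\wt p_j)$ be arbitrary. The laws of the $r$-record processes are equivalent if and only if
$$
\int_1^\infty\Big(\sqrt{\Phi_r(t)}-\sqrt{\wt\Phi_r(t)}\Big)^2\,\frac{\dd t}t<\infty .
$$
\end{prop}

\begin{proof}
Since $t\Lambda_r'(t)=r\Phi_r(t)$, there is $a>0$ such that $\Lambda_r(s)\leq(s/t)^{2a}\Lambda_r(t)$ for $1\leq s\leq t$. In particular \eqref{growth} holds. Let $u:=|\Phi_r^{1/2}-\wt\Phi_r^{1/2}|$, so that $u^2\leq D^2/W\leq2u^2$. Necessity follows from Theorem~\ref{T2} and Lemma~\ref{means}.

Conversely, let $u\in L^2((1,\infty),m)$. Integrating the inequality $|D|\leq2u\sqrt{\Lambda_r}+u^2$ gives
$$
|\Lambda_r(t)-\wt\Lambda_r(t)|\leq O(1)+2\sqrt{\Lambda_r(t)}\int_1^t(s/t)^a\,u(s)\,m(\dd s).
$$
By Young's inequality $(\Lambda_r-\wt\Lambda_r)/\sqrt W$ is in $L^2((1,\infty),m)$. So is $D/\sqrt W$, and \eqref{test} follows.
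\end{proof}

As an example take Zipf's law $p_j\propto j^{-1/\alpha}$ with $0<\alpha<1$. Let $\wt p_j=p_j(1+(-1)^jj^{-a})$ for large $j$, where $0<a<1/2$, and expand $F(t\wt p_j)$ to second order. The first-order terms alternate and have a bounded sum. The second-order terms give $|\Delta(t)|\asymp t^{\alpha(1-2a)}$. Hence the record processes are equivalent exactly when $a>1/4$, although the labelled record times have singular laws throughout this range of $a$.

\subsection{Few distinct frequencies}

Under \eqref{growth}, every population is equivalent to one with very few levels of abundance. The construction matches moments, a device familiar from lower bounds for testing with a fixed sample size~\cite{Valiant}.

\begin{prop}
For every $(p_j)$ there is $(\wt p_j)$ that takes at most $k+2$ distinct values in each interval $(2^{-k-1},2^{-k}]$, $k\geq0$, and has an equivalent $r$-record process for every $r$ satisfying \eqref{growth}.
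\end{prop}

\begin{proof}
The restriction of $\nu$ to the $k$th interval has mass at most $2^{k+1}$. Replace it by its Gaussian quadrature. This is a positive measure on at most $k+1$ points of the interval with the same moments of orders $0,\ldots,2k+1$. Call the resulting measure $\nu^*$.

The function $F$ is entire and bounded in the sector $|\arg z|\leq\pi/4$. This sector contains the disc with centre $3\cdot2^{-k-2}$ and radius $2^{-k-1}$. By Cauchy's estimates, $F(tx)$ is within $C4^{-k}$ of a polynomial in $x$ of degree $2k+1$ on the $k$th interval, uniformly in $t$. So passing to $\nu^*$ changes \eqref{counting} by a bounded amount.

Define $\wt\nu[x,\infty):=\lfloor\nu^*[x,\infty)\rfloor$. The corresponding frequencies sum to at most one, and we give any deficit to one further box. Then $\Delta$ is bounded for every $r$, and Theorem~\ref{T2} applies.
\end{proof}

For Zipf's law, the $n$ largest of these frequencies take only $O(\log^2n)$ distinct values.

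\subsection{Records of different types}

By Theorem~\ref{T3}, equivalence for $(r+1)$-records implies equivalence for $r$-records. The converse fails for every $r$.

\begin{prop}
Let $p_j\propto j^{-1/\alpha}$ with $0<\alpha<1$. For each $r$ there is $(\wt p_j)$ such that the $r$-record processes are equivalent and the $(r+1)$-record processes are singular.
\end{prop}

\begin{proof}
Here $\nu[1/x,\infty)=\lfloor Ax^\alpha\rfloor$ for some $A>0$. Consider on $L^2({\mathbb R})$ the convolution operators
$$
T_su(y):=\E\big[Z_{s+1}^{-\alpha/2}\,u(y-\log Z_{s+1})\big].
$$
Their Fourier multipliers are $\Gamma(s+1-\alpha/2-{\rm i}\omega)/s!$, and the ratio of the multipliers of $T_{r+1}$ and $T_r$ is unbounded. So there are real smooth compactly supported $u_k$ with $\|T_ru_k\|_2\leq2^{-k}$ and $\|T_{r+1}u_k\|_2=1$.

By translating these functions far to the right we can arrange three things. The support of $u_k$ lies in an interval $I_k\subset(0,\infty)$, and these intervals are disjoint. The norm of $T_{r+1}u_k$ outside $I_k$ is at most $2^{-k}$. Finally, $|u_k(y)|+|u_k'(y)|\leq(A\alpha/2)e^{\alpha y/4}$. Then $u:=\sum_ku_k$ satisfies $T_ru\in L^2(0,\infty)$ and $T_{r+1}u\notin L^2(0,\infty)$.

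The function $Ax^\alpha+x^{\alpha/2}u(\log x)$ is increasing and asymptotic to $Ax^\alpha$. Choose $(\wt p_j)$ so that $\wt\nu[1/x,\infty)$ differs from it by $O(1)$. By \eqref{counting},
$$
\wt\Lambda_{s+1}(t)-\Lambda_{s+1}(t)=t^{\alpha/2}\,T_su(\log t)+O(1),
$$
while $\Phi_s(t)+\wt\Phi_s(t)\asymp t^\alpha$. The test for $s$-records thus holds exactly when $T_su\in L^2(0,\infty)$.
\end{proof}

\subsection{Slow growth}

Suppose that $(\wt p_j)$ is obtained by splitting one box into two. Then $\Delta(t)\to-1$ and $W\sim2\Phi_r$. By Theorem~\ref{T2}, the laws are equivalent if \eqref{growth} holds and singular if it fails. The term $J$ in Theorem~\ref{T1} is therefore of the size of the effect of a single box.

The last result shows that this term cannot be dropped, and that \eqref{growth} cannot be weakened to the condition $\Phi_r(t)\to\infty$ used in~\cite{DGM}.

\begin{prop}
For $r=1$ there are two schemes that satisfy $\Phi_1(t)\to\infty$ and \eqref{test} but have singular record processes.
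\end{prop}

\begin{proof}
Take even integers $y_1<y_2<\cdots$ with $y_1$ large. Put $I_k:=[y_k,y_{k+1})$ and $L_k:=y_{k+1}-y_k$. For each integer $i$ with $i/k\in I_k$, give the first scheme a box of frequency $e^{-i/k}$ and the second a box of frequency $e^{-i/k-(-1)^i\eta_k}$, where $0<\eta_k<1$. Normalise each scheme with one further box. Then $\Phi_1(e^y)$ and $W(e^y)$ are of order $k$ for $y\in I_k$.

Let $f(y):=F(e^y)$ and $u_k(y):=\sum_{i\in{\mathbb Z}}(-1)^if'(y-i/k)$. The function $u_k$ has period $2/k$ and mean zero. It is not identically zero, because the Fourier transform $\Gamma(2-{\rm i}\omega)$ of $f'$ has no zeros. Define $\eta_k$ by $\eta_k^2\int_{I_k}u_k^2=1/k$. Wirtinger's inequality then gives $\eta_k^2\int_{I_k}(u_k')^2\geq\pi^2k$.

The derivatives of $f$ are $O(e^{-|y|})$. By Taylor's formula, the $k$th group of boxes contributes $\eta_ku_k\ind_{I_k}$ to $\delta(y):=\Delta(e^y)$ and $\eta_ku_k'\ind_{I_k}$ to $\delta'(y)$, up to errors of $L^2$-norm $O(k\eta_k+k\eta_k^2\sqrt{L_k})$. Choose $L_k$ so large that $\eta_k$ and these errors are below $2^{-k}$. Comparison with the series $\sum k^{-2}$ and $\sum k^{-1}$ gives
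\begin{equation}\label{two}
\int_0^\infty\frac{\delta(y)^2}{W(e^y)}\,\dd y<\infty,\qquad\int_0^\infty\frac{\delta'(y)^2}{W(e^y)^2}\,\dd y=\infty .
\end{equation}
The first relation is \eqref{test}.

We separate the laws by a quadratic statistic. Let $\lambda_j(t):=p_je^{-p_jt}$, $\lambda:=\sum_j\lambda_j$ and $w(t):=\lambda(t)+\wt\lambda(t)=W(t)/t$. Put
$$
d(s,t):=\sum_j\big(\lambda_j(s)\lambda_j(t)-\wt\lambda_j(s)\wt\lambda_j(t)\big)=\frac{\Delta'(s+t)}{s+t}.
$$
On $[1,T]^2$ let $\psi(s,t):=d(s,t)/(w(s)w(t))$, and let $\psi=0$ elsewhere. Set $S:=\iint\psi d\,\dd s\,\dd t$. Restricting the integral to $1/2\leq s/t\leq2$ and using \eqref{two}, we see that $S\to\infty$ as $T\to\infty$. Consider
$$
X:=\iint_{s\neq t}\psi(s,t)\,\{B_1(\dd s)-\lambda(s)\,\dd s\}\{B_1(\dd t)-\lambda(t)\,\dd t\}.
$$
By Lemma~\ref{means}, $\int_1^\infty(\lambda-\wt\lambda)^2/w\,\dd t<\infty$. So the means of $X$ under the two laws differ by $S+O(\sqrt S)$.

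View $\psi$ as a bilinear form on measures and let $\theta_j:=\delta_{\wt\beta_{j1}}-\wt\lambda_j$. Under the second law the centred statistic is
$$
\sum_{i\neq j}\psi(\theta_i,\theta_j)+2\sum_j\psi(\theta_j,\,\wt\lambda-\lambda-\wt\lambda_j).
$$
Terms with different sets of indices are orthogonal. Since $\wt\lambda\leq w$, the Cauchy--Schwarz inequality shows that the variance is $O(S)$. The same holds under the first law. Singularity follows from Chebyshev's inequality.
\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{covariances}]
For $t\geq t_0$ and $1\leq x\leq2$ define
$$
f_t(x):=\sum_j\big((p_jt)^re^{-p_jtx}-(\wt p_jt)^re^{-\wt p_jtx}\big)=r!\,D(tx)/x^r .
$$
Since $y^ke^{-y/3}$ is bounded for $y>0$, we have $|f_t^{(k)}|\leq CW(2t/3)$ for $k\leq2r+4$. By \eqref{mono}, $W(t)\varepsilon(t)\geq c$ and
$$
\|f_t\|_{L^2[1,2]}^2\leq CW(t)\varepsilon(t)\leq C\big(W(t)\varepsilon(t)\big)^2 .
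$$
Let $N(t):=\max_{k\leq r+1}\sup_{[1,2]}|f_t^{(k)}|$. The Sobolev embedding and the interpolation inequality for Sobolev norms on an interval (Chapters 4 and 5 in~\cite{Adams}) give
\begin{equation}\label{interp}
N(t)^2\leq C\|f_t\|_{H^{r+2}}^2\leq C\|f_t\|_{L^2}\|f_t\|_{H^{2r+4}}\leq C\varepsilon(t)W(t)W(2t/3).
\end{equation}

By symmetry it suffices to consider $t_0\leq s\leq t$. Writing $\Prob[P_j(s)>r]$ as the integral of a gamma density, we obtain
\begin{equation}\label{Uformula}
U(s,t)=\sum_{k=0}^r\frac{(-1)^{k+1}}{r!\,k!}\int_0^{s/t}x^rf_t^{(k+1)}(1+x)\,\dd x .
\end{equation}
Hence $|U(s,t)|\leq C(s/t)^{r+1}N(t)$. If $s\leq2t/3$, then $W(2t/3)\leq(t/s)^rW(s)$, and \eqref{interp} yields
$$
\frac{U(s,t)^2}{W(s)W(t)}\leq C(s/t)^{r+2}\,\varepsilon(t).
$$

If $2t/3<s\leq t$, integrate the $k$th term of \eqref{Uformula} by parts $k+1$ times. The only boundary term at $x=0$ is a multiple of $f_t(1)=r!\,D(t)$. The boundary terms at $x=s/t$ are bounded by $CN(3t/2)$, because $f_t(x)=(2/3)^rf_{3t/2}(2x/3)$ for $3/2\leq x\leq2$. The remaining integrals are bounded by $C\|f_t\|_{L^2}$. We have $W(s)\geq1$ by Lemma~\ref{means} and $W(3t/2)\leq CW(s)$ by \eqref{mono}. Using \eqref{interp} at $3t/2$, we get
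$$
\frac{U(s,t)^2}{W(s)W(t)}\leq C\Big(\frac{D(t)^2}{W(t)}+\varepsilon(3t/2)+\varepsilon(t)\Big).
$$
Integrate the two bounds over $s$ and then over $t$, and apply Lemma~\ref{means}.
\end{proof}

\end{document}
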